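\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Dbcoh}{\mathsf{D^{b}_{coh}}}
\DeclareMathOperator{\SL}{\mathsf{SL}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Stab}{\mathsf{Stab}}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\sHom}{\mathcal{H}om}
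\newcommand{\sExt}{\mathcal{E}xt}

\begin{document}

\title[Spherical objects and $t$-structures in genus one]
{Spherical objects and $t$-structures on irreducible curves of arithmetic
genus one: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burban and Kreu{\ss}ler classified the spherical objects and the
$t$-structures in the bounded derived category of an irreducible projective
curve of arithmetic genus one. We deduce both classifications from an
elementary Riemann--Roch inequality, applied to the highest and lowest
cohomology sheaves of complexes. The argument treats nodes and cusps together
and works in every characteristic. Preservation of semi-stability by
auto-equivalences, on which the original proof rests, becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives short proofs of the two main results of Burban and
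Kreu{\ss}ler \cite{BK} on the category $\Dbcoh(\E)$, where $\E$ is an integral
projective curve of arithmetic genus one. The first \cite[Prop.~4.13]{BK}
answers a question of Polishchuk: the spherical objects are the shifts of
simple vector bundles and of structure sheaves of smooth points, and they form
a single orbit under auto-equivalences. The second \cite[Thm.~5.6]{BK} says
that every non-trivial $t$-structure arises by cutting the set of stable
objects at some phase.

On a singular curve, Serre duality and the Riemann--Roch formula fail for a
pair of non-perfect objects, so the problem is to produce morphisms between
such objects. In \cite{BK} this is done by passing to Harder--Narasimhan
factors and moving them to torsion sheaves. That requires the theorem that a
Fourier--Mukai transform preserves semi-stability, whose proof uses the
inversion formula and the degree zero case from \cite{BK05}, as well as the
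compatibility of the transform with duality. We obtain the morphisms by
counting linear conditions on the normalisation. The table compares the two
routes.

\begin{center}\small
\begin{tabular}{p{3.1cm}|p{4.3cm}|p{3.9cm}}
 & in \cite{BK} & here\\ \hline
source of non-zero morphisms & Fourier--Mukai reduction to torsion sheaves
 & a dimension count on $\mathbb{P}^{1}$\\ \hline
a complex is studied through & its Harder--Narasimhan filtration
 & its two outer cohomology sheaves\\ \hline
structure of indecomposable objects & needed & not needed\\ \hline
preservation of semi-stability & main input & corollary\\ \hline
\end{tabular}
\end{center}

Section \ref{sec:background} lists the textbook facts which we use. Section
\ref{sec:RR} contains the dimension count. Its main consequence is that
$\Hom(A,B)$ and $\Ext^{1}(A,B)$ never vanish simultaneously for non-perfect
sheaves $A,B$. No semi-stability is assumed here, which is why cohomology
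sheaves can take the place of Harder--Narasimhan factors.

In Section \ref{sec:spherical} we classify the spherical objects (Theorem
\ref{thm:spherical}) and in Section \ref{sec:tstruc} the $t$-structures
(Theorem \ref{thm:tstruc}). Neither classification uses an auto-equivalence
other than the shift. For transitivity we need, in addition, that the
Seidel--Thomas twist by $\OO$ is an equivalence. We end by recovering the
descriptions of auto-equivalences and stability conditions given in \cite{BK}.
No result of \cite{BK} is assumed.

Several ingredients have earlier sources. For torsion free sheaves on nodal
curves, exact versions of our estimates are known: see Bhosle
\cite[Lemma 2.5]{Bhosle} and Rasul \cite[Lemma 2.2]{Rasul}, and Friedman
\cite[Section 2]{Friedman} for rank one. Describing such sheaves on the
normalisation is classical, see the survey \cite{BBDG}. Mapping the highest
cohomology of a complex to its lowest is a device familiar from Bondal and
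Orlov \cite{BO}. On smooth curves, Gorodentsev, Kuleshov and Rudakov
\cite[Section 7]{GKR} reduced the truncation triangle of a sheaf to a short
exact sequence and classified the bounded $t$-structures in genus one;
Proposition \ref{prop:eitheror} follows their idea. From \cite{BK} we take the
use of Serre duality to split off perfect summands and the outline of Section
\ref{sec:tstruc}. The use of the Euclidean algorithm goes back to Atiyah
\cite{Atiyah}. Our contribution is to show that the estimate, extended to
arbitrary sheaves, replaces the rest of the machinery.

A different approach to spherical objects is due to Opper \cite{Opper}. It
uses gentle algebras and curves on punctured tori, and it covers all cycles of
projective lines but not the cuspidal cubic. Classifications in other
categories are surveyed in \cite{HW}.

\textbf{Notation.} The field $\kk$ is algebraically closed, of any
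characteristic, and $\E$ is an integral projective curve of arithmetic genus
one over $\kk$. We fix a smooth point $p\in\E$. The singular point, if there
is one, is called $s$. Sheaves are coherent and auto-equivalences are exact and
$\kk$-linear. We write $\kk(x)$ for the sky-scraper sheaf of length one at $x$
and $H^{i}(X)$ for the cohomology sheaves of a complex $X$.

\section{Background: duality and stability}\label{sec:background}

\subsection{Riemann--Roch and Serre duality}
The rank and the degree $\deg=\chi$ are additive on distinguished triangles.
Put
$$\langle X,Y\rangle=\rk(X)\deg(Y)-\deg(X)\rk(Y).$$
For a vector bundle $V$ and any sheaf $B$, the Riemann--Roch theorem reads
$\chi(\sHom(V,B))=\langle V,B\rangle$. The dualising sheaf of $\E$ is trivial,
so Serre duality gives
\begin{equation}\label{eq:serre}
\Hom(X,Y)\cong\Hom(Y,X[1])^{\ast}\quad\text{if $X$ or $Y$ is perfect.}
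\end{equation}
Hence, if one of the sheaves $A,B$ is locally free, then
\begin{equation}\label{eq:RR}
\dim\Hom(A,B)-\dim\Ext^{1}(A,B)=\langle A,B\rangle.
\end{equation}

\subsection{Local facts}\label{subsec:local}
A sheaf is perfect if and only if its stalk at $s$ has finite projective
dimension. A perfect torsion free sheaf is locally free, by the
Auslander--Buchsbaum formula. The ring $\OO_{s}$ is not regular, so the minimal
free resolution of its residue field is infinite. Thus $\kk(s)$ is not perfect
and $\sExt^{2}(\kk(s),\kk(s))\ne0$.

For $i\ge1$ the sheaf $\sExt^{i}(A,B)$ has finite support, and on a curve
$\Ext^{i}(A,B)$ surjects onto its global sections. So $\sExt^{i}(A,B)\ne0$
implies $\Ext^{i}(A,B)\ne0$. Finally, if $B$ has torsion at a point $x$ of the
support of $A$, there is a non-zero composition
\begin{equation}\label{eq:point}
A\twoheadrightarrow\kk(x)\hookrightarrow B.
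\end{equation}

\subsection{Stable objects}\label{subsec:stable}
A sheaf $F\ne0$ is \emph{stable} if $\langle A,F\rangle>0$ for all subsheaves
$0\ne A\subsetneq F$. The stable sheaves are the $\kk(x)$ and the slope-stable
torsion free sheaves. For torsion free $F$ it is enough to test those $A$ for
which $F/A$ is torsion free. A \emph{stable object} is a shift of a stable
sheaf.

Put $Z=-\deg+i\rk$. The \emph{phase} $\varphi(F)\in(0,1]$ of a sheaf $F\ne0$ is
defined by $Z(F)\in\mathbb{R}_{>0}\exp(i\pi\varphi(F))$, and
$\varphi(F[n])=\varphi(F)+n$. For stable objects $S,T$ we have
\begin{equation}\label{eq:sin}
\langle S,T\rangle=|Z(S)|\,|Z(T)|\sin\pi(\varphi(T)-\varphi(S)).
\end{equation}
Moreover $\End(S)=\kk$, and if there is a non-zero non-invertible morphism
$S\to T$, then $\varphi(S)<\varphi(T)$. We write $\PP(\theta)^{s}$ for the set
of isomorphism classes of stable objects of phase $\theta$. Their iterated
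extensions form the category $\PP(\theta)$ of \emph{semi-stable} objects of
phase $\theta$.

Every sheaf has a filtration $0=F_{0}\subset\dots\subset F_{n}=F$ whose
quotients are stable and have non-increasing phases. These quotients are unique
up to order: they are the Jordan--H\"older factors of the classical
Harder--Narasimhan factors of $F$, see \cite{Rudakov}. The \emph{stable
factors} of a complex $X$ are the objects $S[-i]$, where $S$ is such a quotient
for $H^{i}(X)$. Every complex is an iterated extension of its stable factors.

\section{A Riemann--Roch inequality}\label{sec:RR}

In this section we find a substitute for (\ref{eq:RR}) when neither sheaf is
locally free. Suppose that $\E$ is singular and let $\widetilde{\OO}$ be the
direct image of the structure sheaf of the normalisation. If the normalisation
has genus $g$, then $\widetilde{\OO}/\OO$ has length $1-g$. So $g=0$ and
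$\widetilde{\OO}/\OO\cong\kk(s)$. Let $\mm\subset\OO$ be the ideal of $s$. Then
$\mm\subset\mm\widetilde{\OO}\subset\OO$, and the second inclusion is strict
because $\OO$ is not an $\widetilde{\OO}$-submodule of $\widetilde{\OO}$.
Therefore
\begin{equation}\label{eq:conductor}
\mm\widetilde{\OO}=\mm\qquad\text{and}\qquad\dim\widetilde{\OO}/\mm=2.
\end{equation}
For a torsion free sheaf $A$ put $\alpha(A)=\dim(A/\mm A)-\rk(A)$. By
Nakayama's lemma $\alpha(A)\ge0$, with equality if and only if $A$ is locally
free.

\begin{lemma}\label{lem:count}
If $\E$ is singular and $A,B$ are torsion free, then
$$\chi(\sHom(A,B))\ge\langle A,B\rangle+\alpha(A)\alpha(B).$$
\end{lemma}

\begin{proof}
Write $r=\rk(A)$, $t=\rk(B)$, $\alpha=\alpha(A)$ and $\beta=\alpha(B)$. Let
$\widetilde{A}=\widetilde{\OO}A$, formed inside the sheaf of rational sections
of $A$. This is the direct image of a vector bundle of rank $r$ on
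$\mathbb{P}^{1}$. By (\ref{eq:conductor}), the subsheaf
$\mm\widetilde{A}=\mm A$ has colength $2r$ in $\widetilde{A}$. It has colength
$r+\alpha$ in $A$, so $\dim\widetilde{A}/A=r-\alpha$. In the same way
$\dim\widetilde{B}/B=t-\beta$.

Let $\mathcal{H}=\sHom_{\widetilde{\OO}}(\widetilde{A},\widetilde{B})$.
Riemann--Roch on $\mathbb{P}^{1}$ gives
$$\chi(\mathcal{H})=r\chi(\widetilde{B})-t\chi(\widetilde{A})+rt
=\langle A,B\rangle+rt-r\beta+t\alpha.$$
The sheaf $\sHom(A,B)$ consists of the local sections $f$ of $\mathcal{H}$ with
$f(A)\subset B$. Every local section of $\mathcal{H}$ maps $\mm A$ into
$\mm\widetilde{B}=\mm B\subset B$. Hence there is an exact sequence
$$0\rightarrow\sHom(A,B)\rightarrow\mathcal{H}\rightarrow
\Hom_{\kk}(A/\mm A,\widetilde{B}/B),$$
whose last term is a sky-scraper sheaf of length $(r+\alpha)(t-\beta)$.
Subtracting this length from $\chi(\mathcal{H})$ leaves
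$\langle A,B\rangle+\alpha\beta$.
\end{proof}

\begin{proposition}\label{prop:RR}
Let $A$ be any sheaf and $B$ a torsion free sheaf. If neither is locally free,
then
$$\dim\Hom(A,B)>\langle A,B\rangle\qquad\text{and}\qquad\sExt^{1}(A,B)\ne0.$$
In particular, $\Ext^{1}(A,B)\ne0$.
\end{proposition}

\begin{proof}
The assumption on $B$ forces $\E$ to be singular. For any sheaf $F$ put
$\delta(F)=\chi(\sHom(F,B))-\langle F,B\rangle$. If $T$ is the torsion subsheaf
of $F$, then $\sHom(F,B)=\sHom(F/T,B)$, and Lemma \ref{lem:count} gives
$$\delta(F)=\delta(F/T)+\deg(T)\rk(B)\ge\alpha(F/T)\alpha(B)+\deg(T)\rk(B).$$
So $\delta(F)>0$ unless $F$ is locally free, in which case $\delta(F)=0$. The
first claim follows, because $\dim\Hom(A,B)\ge\chi(\sHom(A,B))$.

Now choose an exact sequence $0\to A'\to V\to A\to0$ with $V$ locally free. It
induces an exact sequence
$$0\to\sHom(A,B)\to\sHom(V,B)\to\sHom(A',B)\to\sExt^{1}(A,B)\to0.$$
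Taking Euler characteristics, we get
$\chi(\sExt^{1}(A,B))=\delta(A)+\delta(A')>0$.
\end{proof}

From now on $\E$ may be smooth or singular.

\begin{corollary}\label{cor:sheaves}
Let $A,B$ be sheaves.
\begin{enumerate}
\item\label{c:hom} If $\langle A,B\rangle>0$, then $\Hom(A,B)\ne0$.
\item\label{c:ext} If $B$ is torsion free and $\langle A,B\rangle<0$, then
$\Ext^{1}(A,B)\ne0$.
\item\label{c:split} If $B$ is torsion free, $\langle A,B\rangle\ge0$ and
$\Hom(A,B)=0$, then $\Ext^{1}(A,B)=0$.
\item\label{c:perf} If $\Hom(A,B)=\Ext^{1}(A,B)=0$, then $A$ or $B$ is perfect.
\end{enumerate}
\end{corollary}

\begin{proof}
For torsion free $B$, the first three statements follow from (\ref{eq:RR}) if
one of the sheaves is locally free, and from Proposition \ref{prop:RR}
otherwise. If $B$ has torsion, (\ref{c:hom}) follows from (\ref{eq:point}),
because $\langle A,B\rangle>0$ forces $\rk(A)>0$.

For (\ref{c:perf}), assume that $A$ is not perfect, so that $s$ lies in its
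support. Let $T$ be the torsion subsheaf of $B$. By (\ref{eq:point}) the
supports of $A$ and $T$ are disjoint. Hence $\Ext^{2}(A,T)=0$, and so
$\Ext^{1}(A,B/T)=0$. By Proposition \ref{prop:RR}, $B/T$ is locally free. As
$T_{s}=0$, the sheaf $B$ is perfect.
\end{proof}

\begin{corollary}\label{cor:chain}
Two stable objects $S,T$ satisfy $\varphi(S)<\varphi(T)$ if and only if there is
a chain $S=S_{0}\to S_{1}\to\dots\to S_{n}=T$, $n\ge1$, of stable objects in
which each arrow is non-zero and non-invertible.
\end{corollary}

\begin{proof}
Phases increase strictly along such a chain. For the converse, note that the
shifts of $\OO$ and $\kk(p)$ realise all phases in $\frac12\mathbb{Z}$. So it
suffices to show that $\Hom(S,T)\ne0$ if $S$ is a sheaf and
$0<\varphi(T)-\varphi(S)<1$. By (\ref{eq:sin}) we have $\langle S,T\rangle>0$.
Either $T$ is a sheaf and Corollary \ref{cor:sheaves}\,(\ref{c:hom}) applies,
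or $T=B[1]$ for a stable sheaf $B$ of phase less than one. Then $B$ is torsion
free and Corollary \ref{cor:sheaves}\,(\ref{c:ext}) applies.
\end{proof}

\section{Stable and spherical objects in the bounded derived category}
\label{sec:spherical}

The next two lemmas carry Corollary \ref{cor:sheaves}\,(\ref{c:perf}) over to
complexes. They are used in both classifications.

\begin{lemma}\label{lem:split}
Let $X\to M\to Y\stackrel{+}{\longrightarrow}$ be a distinguished triangle with
$\Hom(X,Y)=0$. Then every perfect direct summand $P$ of $X$ or of $Y$ is a
direct summand of $M$.
\end{lemma}

\begin{proof}
If $P$ is a summand of $X$, then $\Hom(Y,P[1])\cong\Hom(P,Y)^{\ast}=0$ by
(\ref{eq:serre}). So the projection $X\to P$ extends to $M$, and $P\to X\to M$
splits. If $P$ is a summand of $Y$, then
$\Hom(P,X[1])\cong\Hom(X,P)^{\ast}=0$. So the inclusion $P\to Y$ lifts to $M$,
and $M\to Y\to P$ splits.
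\end{proof}

\begin{lemma}\label{lem:corner}
Let $X,Y\in\Dbcoh(\E)$ be non-zero, and suppose that neither has a shift of a
non-zero perfect sheaf as a direct summand. Let $b$ be maximal with
$H^{b}(X)\ne0$ and $a$ minimal with $H^{a}(Y)\ne0$. Then, for some
$j\in\{0,1\}$, there is a non-zero morphism $X\to Y[a-b+j]$ which factors
through $H^{b}(X)[-b]$.
\end{lemma}

\begin{proof}
After shifting $X$ and $Y$ we have $a=b=0$. Put $A=H^{0}(X)$, $B=H^{0}(Y)$ and
consider the truncation triangles
$$X'\to X\to A\stackrel{+}{\longrightarrow}\qquad\text{and}\qquad
B\to Y\to Y'\stackrel{+}{\longrightarrow}.$$
Here $X'$ has cohomology in negative degrees and $Y'$ in positive degrees. By
Lemma \ref{lem:split}, neither $A$ nor $B$ is perfect. Corollary
\ref{cor:sheaves}\,(\ref{c:perf}) provides $j\in\{0,1\}$ with
$\Hom(A,B[j])\ne0$. The groups $\Hom(X'[1],B[j])$ and $\Hom(X,Y'[j-1])$ vanish
for degree reasons. Hence both maps
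$$\Hom(A,B[j])\rightarrow\Hom(X,B[j])\rightarrow\Hom(X,Y[j])$$
are injective.
\end{proof}

\begin{proposition}\label{prop:brick}
An object $X\in\Dbcoh(\E)$ is stable if and only if $\End(X)=\kk$ and
$\Hom(X,X[i])=0$ for all $i<0$.
\end{proposition}

\begin{proof}
Stable objects have these properties. Conversely, they imply that $X$ is
indecomposable and that its non-zero endomorphisms are invertible. Let $a\le b$
be the lowest and the highest degree in which $X$ has cohomology. If $a<b$,
Lemma \ref{lem:corner} applies with $Y=X$ and gives a non-zero morphism
$X\to X[i]$ with $i\le0$ which factors through $H^{b}(X)[-b]$. Then $i=0$ and
the morphism is invertible, although it induces zero on $H^{a}(X)$. So $a=b$,
and we may assume that $X$ is a sheaf.

If $X$ has torsion at $x$, the endomorphism (\ref{eq:point}) is invertible and
$X\cong\kk(x)$. Otherwise, let $0\to A\to X\to B\to0$ be exact with $A,B$
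non-zero and torsion free. We have $\Hom(B,A)=0$, since a non-zero element
would give a non-zero nilpotent endomorphism of $X$. We also have
$\Ext^{1}(B,A)\ne0$, since $X$ is indecomposable. Corollary
\ref{cor:sheaves}\,(\ref{c:split}) yields $\langle B,A\rangle<0$, that is,
$\langle A,X\rangle>0$.
\end{proof}

An object $X$ is \emph{spherical} if it is perfect and $\Hom(X,X[i])$ is
one-dimensional for $i=0,1$ and zero otherwise. The sheaf $\OO$ is an example.
By \cite[Prop.~2.10]{ST}, there is an auto-equivalence $T_{\OO}$ of
$\Dbcoh(\E)$ with distinguished triangles
$$\boldsymbol{R}\Hom(\OO,X)\otimes\OO\to X\to T_{\OO}(X)
\stackrel{+}{\longrightarrow}.$$
It changes $(r,d)=(\rk,\deg)$ into $(r-d,d)$, while tensoring with $\OO(p)$
changes it into $(r,d+r)$. These two substitutions generate
$\SL(2,\mathbb{Z})$.

\begin{theorem}[{\cite[Prop.~4.13]{BK}}]\label{thm:spherical}
For $X\in\Dbcoh(\E)$ the following conditions are equivalent:
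\begin{enumerate}
\item\label{s:i} $X$ is spherical;
\item\label{s:ii} $\End(X)=\kk$, and $\Hom(X,X[i])=0$ for $i<0$ and for $i=2$;
\item\label{s:iii} $X$ is stable and perfect;
\item\label{s:iv} $X$ is a shift of a simple vector bundle or of $\kk(x)$ for a
smooth point $x$.
\end{enumerate}
Moreover, every spherical object is mapped to $\OO$ by some auto-equivalence.
\end{theorem}

\begin{proof}
Clearly (\ref{s:i}) implies (\ref{s:ii}). Assume (\ref{s:ii}). By Proposition
\ref{prop:brick} we may suppose that $X$ is a stable sheaf. By Subsection
\ref{subsec:local} we have $\sExt^{2}(X,X)=0$, which excludes $\kk(s)$. If $X$
is torsion free, choose an exact sequence $0\to X'\to V\to X\to0$ with $V$
locally free. Then $\sExt^{1}(X',X)\cong\sExt^{2}(X,X)=0$, so $X'$ or $X$ is
locally free by Proposition \ref{prop:RR}. In either case $X$ is perfect, which
proves (\ref{s:iii}). Next, (\ref{s:iii}) implies (\ref{s:iv}) by Subsection
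\ref{subsec:local}, and (\ref{s:iv}) implies (\ref{s:i}) by Serre duality.

Condition (\ref{s:ii}) is invariant under auto-equivalences. Using $T_{\OO}$,
$\OO(p)$ and the Euclidean algorithm, we can thus move any spherical object to
one of rank zero. By (\ref{s:iv}) this has degree $\pm1$. Its image under
$T_{\OO}$ has rank $\mp1$, so it is a shifted line bundle, again by
(\ref{s:iv}). A shift and a tensor product take it to $\OO$.
\end{proof}

The results which come first in \cite[Section 4]{BK} now follow, and they do so
for all auto-equivalences at once.

\begin{corollary}\label{cor:order}
Every auto-equivalence $\Phi$ permutes the stable objects, and
$\varphi(S)<\varphi(T)$ if and only if $\varphi(\Phi S)<\varphi(\Phi T)$.
Consequently, $\Phi$ permutes the non-zero categories $\PP(\theta)$. Each of
them is mapped onto the category $\PP(1)$ of torsion sheaves by some $\Phi$.
\end{corollary}

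\begin{proof}
Proposition \ref{prop:brick} and Corollary \ref{cor:chain} describe the stable
objects and the order of their phases in terms which $\Phi$ preserves. So
$\Phi$ also preserves equality of phases. For the last claim, move a stable
object of $\PP(\theta)$ to rank zero as above and shift.
\end{proof}

\section{Description of the $t$-structures}\label{sec:tstruc}

We specify a $t$-structure by the pair $(\D^{\le0},\D^{\ge1})$. Recall that
$\D^{\ge1}$ is the right orthogonal of $\D^{\le0}$ and that $\D^{\le0}$ is the
left orthogonal of $\D^{\ge1}$. In particular, both are closed under extensions
and direct summands. We call the $t$-structure \emph{trivial} if one of them is
zero. Boundedness is not assumed.

Let $\theta\in\mathbb{R}$ and let $\PP(\theta)^{s}=\PP^{-}\sqcup\PP^{+}$ be a
decomposition into two subsets, which may be empty. Let $\D[\PP^{-},\infty)$
consist of the objects each of whose stable factors has phase greater than
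$\theta$ or lies in $\PP^{-}$. Let $\D(-\infty,\PP^{+}]$ consist of the objects
each of whose stable factors has phase less than $\theta$ or lies in $\PP^{+}$.
These are the categories considered in \cite{BK}, because the
Harder--Narasimhan factors of a complex are the shifted Harder--Narasimhan
factors of its cohomology sheaves.

\begin{proposition}\label{prop:texpl}
The pair $(\D[\PP^{-},\infty),\D(-\infty,\PP^{+}])$ is a $t$-structure.
\end{proposition}

\begin{proof}
After a shift, $\theta\in(0,1]$. Let $\mathcal{T}$ and $\mathcal{F}$ be the
classes of sheaves in the first and in the second category. Then
$\Hom(\mathcal{T},\mathcal{F})=0$ by Subsection \ref{subsec:stable}.

Non-isomorphic stable sheaves $S,T$ of equal phase satisfy $\Ext^{1}(S,T)=0$.
This is clear for sky-scraper sheaves and is Corollary
\ref{cor:sheaves}\,(\ref{c:split}) otherwise. So, in the filtration of a sheaf
$F$ from Subsection \ref{subsec:stable}, we may interchange adjacent
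non-isomorphic factors of phase $\theta$ until those in $\PP^{-}$ precede those
in $\PP^{+}$. Then $F_{j}\in\mathcal{T}$ and $F/F_{j}\in\mathcal{F}$ for some
$j$. Thus $(\mathcal{T},\mathcal{F})$ is a torsion pair. Our two categories are
\begin{gather*}
\{X\mid H^{0}(X)\in\mathcal{T},\ H^{i}(X)=0\text{ for }i>0\},\\
\{X\mid H^{0}(X)\in\mathcal{F},\ H^{i}(X)=0\text{ for }i<0\},
\end{gather*}
and these form a $t$-structure for every torsion pair \cite[Prop.~I.2.1]{HRS}.
\end{proof}

\begin{proposition}\label{prop:eitheror}
For any $t$-structure on $\Dbcoh(\E)$, each stable object $S$ lies in
$\D^{\le0}$ or in $\D^{\ge1}$.
\end{proposition}

\begin{proof}
Shifting $S$ and the $t$-structure, we may assume that $S$ is a sheaf. Suppose
that it lies in neither category, and take a distinguished triangle
$X\to S\to Y\stackrel{+}{\longrightarrow}$ with $X\in\D^{\le0}$ and
$Y\in\D^{\ge1}$. Then $X,Y\ne0$ and $\Hom(X,Y[i])=0$ for all $i\le0$. Neither
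$X$ nor $Y$ has a non-zero perfect direct summand, because by Lemma
\ref{lem:split} such a summand would be isomorphic to $S$.

Lemma \ref{lem:corner} therefore applies and gives $a-b+1>0$. In other words,
the highest degree $b$ of $X$ is at most the lowest degree $a$ of $Y$. So all
connecting maps $H^{i}(Y)\to H^{i+1}(X)$ vanish. It follows that $X$ and $Y$
are sheaves and that $0\to X\to S\to Y\to0$ is exact. By stability,
$\langle X,Y\rangle=\langle X,S\rangle>0$. Corollary
\ref{cor:sheaves}\,(\ref{c:hom}) gives $\Hom(X,Y)\ne0$, a contradiction.
\end{proof}

\begin{theorem}[{\cite[Thm.~5.6]{BK}}]\label{thm:tstruc}
For every non-trivial $t$-structure on $\Dbcoh(\E)$ there are
$\theta\in\mathbb{R}$ and a decomposition
$\PP(\theta)^{s}=\PP^{-}\sqcup\PP^{+}$ with
$$\D^{\le0}=\D[\PP^{-},\infty)\qquad\text{and}\qquad
\D^{\ge1}=\D(-\infty,\PP^{+}].$$
\end{theorem}

\begin{proof}
By Proposition \ref{prop:eitheror}, the stable objects are divided between
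$\D^{\le0}$ and $\D^{\ge1}$. Each category receives some, since otherwise the
other one would be all of $\Dbcoh(\E)$. If $S\in\D^{\le0}$ and $T\in\D^{\ge1}$
are stable, then $\varphi(S)\ge\varphi(T)$. Indeed, otherwise the chain of
Corollary \ref{cor:chain} would contain a non-zero arrow from $\D^{\le0}$ to
$\D^{\ge1}$.

So the infimum $\theta$ of the phases of the stable objects in $\D^{\le0}$ is a
real number. Stable objects of larger phase lie in $\D^{\le0}$ and those of
smaller phase in $\D^{\ge1}$. Put $\PP^{-}=\PP(\theta)^{s}\cap\D^{\le0}$ and
$\PP^{+}=\PP(\theta)^{s}\cap\D^{\ge1}$. Closure under extensions gives
$\D[\PP^{-},\infty)\subset\D^{\le0}$ and
$\D(-\infty,\PP^{+}]\subset\D^{\ge1}$. By Proposition \ref{prop:texpl}, taking
orthogonals gives the opposite inclusions.
\end{proof}

\begin{remark}
The two trivial $t$-structures correspond to $\theta=\pm\infty$ and are tacitly
excluded in \cite{BK}. The theorem shows that all others are bounded.
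\end{remark}

Both main theorems are now proved. We conclude with the two applications
\cite[Cor.~5.8 and Prop.~5.12]{BK}. The proofs below do not need the
determination of the Noetherian hearts, which is used there.

\begin{corollary}\label{cor:auto}
The action on rank and degree defines a surjective homomorphism
$\Aut(\Dbcoh(\E))\to\SL(2,\mathbb{Z})$. Its kernel is generated by the
automorphisms of $\E$, the line bundles of degree zero and the shift $[2]$.
\end{corollary}

\begin{proof}
For spherical $P$ and any $X$ we have
$\sum_{i}(-1)^{i}\dim\Hom(P,X[i])=\langle P,X\rangle$, by Riemann--Roch and
additivity. Let $\Phi$ be an auto-equivalence. Taking $P=\Phi^{-1}(\OO)$ and
$P=\Phi^{-1}(\kk(p))$, we see that $\Phi$ acts on $(\rk,\deg)$ by an integral
matrix. Its determinant is $\langle\Phi(\OO),\Phi(\kk(p))\rangle=1$.
Surjectivity was noted before Theorem \ref{thm:spherical}, and the listed
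functors lie in the kernel.

If $\Phi$ lies in the kernel, then after an even shift $\Phi(\kk(p))$ has phase
one. By Corollary \ref{cor:order}, $\Phi$ permutes the stable objects with
phase in $(0,1]$, so it restricts to an auto-equivalence of $\Coh_{\E}$. As in
\cite{BK}, two general facts finish the proof. Every auto-equivalence of
$\Coh_{\E}$ has the form $f^{\ast}(\mathcal{L}\otimes\,\cdot\,)$ with $f$ an
automorphism and $\mathcal{L}$ a line bundle \cite{Brandenburg}. An
auto-equivalence of $\Dbcoh(\E)$ which is isomorphic to the identity on the
full subcategory of the sheaves $\OO(np)$, $n\in\mathbb{Z}$, is isomorphic to
the identity \cite[Prop.~A.3]{BO}. Hence
$\Phi\cong f^{\ast}(\mathcal{L}\otimes\,\cdot\,)$, and
$\deg\mathcal{L}=\deg\Phi(\OO)=0$.
\end{proof}

For the second application let $\E$ be singular; the smooth case is
\cite[Thm.~9.1]{Bridgeland}. The Grothendieck group $\mathsf{K}(\E)$ is
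generated by $\OO$ and the $\kk(x)$. The latter all have the same class, being
direct images of points of $\mathbb{P}^{1}$. So rank and degree identify
$\mathsf{K}(\E)$ with $\mathbb{Z}^{2}$. Let $\Stab(\E)$ be the set of locally
finite stability conditions in the sense of \cite{Bridgeland}. It contains the
standard one, $(Z,\PP)$.

\begin{corollary}
The group $\widetilde{\GL}^{+}(2,\mathbb{R})$ acts simply transitively on
$\Stab(\E)$.
\end{corollary}

\begin{proof}
Let $(W,\mathsf{R})\in\Stab(\E)$. Proposition \ref{prop:eitheror}, applied to
all the $t$-structures $(\mathsf{R}(>t),\mathsf{R}(\le t))$, shows that every
stable object $S$ is $\mathsf{R}$-semi-stable, say of phase $\psi(S)$. By
Corollary \ref{cor:chain},
\begin{equation}\label{eq:monotone}
\varphi(S)<\varphi(T)\quad\Longrightarrow\quad\psi(S)\le\psi(T).
\end{equation}

Write $W=M\circ Z$ with $M$ real linear. If $M$ were not invertible, all
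$\mathsf{R}$-phases would be congruent modulo $\mathbb{Z}$. Some
$\mathsf{R}(t)$ would then be the heart of a bounded $t$-structure, of finite
length by local finiteness. Its simple objects would give a basis $e_{1},e_{2}$
of $\mathsf{K}(\E)$, and no $\mathsf{R}$-semi-stable object would have class
$e_{1}-e_{2}$. But every primitive class contains a stable object $\Phi(\OO)$.
So $M$ is invertible. The inequalities
$\psi(\OO)\le\psi(\kk(p))\le\psi(\OO)+1$ are therefore strict, which means that
$\det M>0$.

Acting by the group, we can now arrange that $W=Z$ and $\psi(\kk(p))=1$. Then
$\psi\equiv\varphi$ modulo $2$, and $\psi(\OO)=\frac12$. Comparing any stable
$S$ with the shifts of $\OO$ and $\kk(p)$ by means of (\ref{eq:monotone}), we
get $|\psi(S)-\varphi(S)|<1$. Hence $\psi=\varphi$ and
$\PP(t)\subset\mathsf{R}(t)$ for all $t$. Uniqueness of Harder--Narasimhan
filtrations for $\mathsf{R}$ gives equality. Finally, a group element which
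fixes $Z$ translates all phases by an even integer, so it fixes $\PP$ only if
it is trivial.
\end{proof}

\end{document}
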